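\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\nn}[1]{[\![#1]\!]}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\begin{document}

\begin{center}
{\bf\large Sample Size Needed for Stable Impedance Spectra\\ of Random RLC Networks}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}

We prove a finite-size law for the impedance of networks of independent $RLC$ contacts with an arbitrary inter-grain distribution. For an $N\times N$ sample between two electrodes, the mean relative deviation from the infinite-size impedance is at most a universal constant times $Q^{14}(\ln N)^{5/2}/N$. Here $Q$ combines the contrast and the quality factor of the contacts. The power of $N$ is optimal, and the characteristic frequencies converge at the same rate. In any dimension, periodic samples of $n$ sites are statistically stable as soon as $n\gg Q^5$. For contacts with broadly distributed resonances, $n\gg Q^2$ is sufficient, and stability fails for $n\ll Q$.

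\section{Introduction}

Metal-insulator composites combine properties which their constituents do not have separately, such as a strong absorption over a wide band. These properties depend on the contacts between grains. They are commonly measured by impedance spectroscopy and modelled by random electrical networks \cite{Clerc}. A computed spectrum describes the material only if it no longer depends on the size or on the realization of the network.

Zekri, Zekri and Clerc \cite{ZZC} examined this point numerically for tunnelling contacts. For two inter-grain distributions and one set of parameters, they found that the spectra stabilize near $200\times200$ sites. They expected one characteristic frequency to need about $400\times400$. In general the required size must depend on the losses. A finite lossless network is purely reactive, whereas an infinite one can dissipate \cite{Dykhne}, and the correlation length of the field is expected to diverge as the losses vanish \cite{Baskin}.

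Rigorous work has mostly concerned real conductances. At fixed contrast $\Lambda$, the order of the fluctuations and their Gaussian limit are known \cite{GO,BSW,Ros,GN}, with constants whose dependence on $\Lambda$ is not specified. For continuous media, Armstrong and Kuusi \cite{AK} bounded the homogenization length by $\exp(A\ln^2\Lambda)$. Recently Armstrong, Kuusi and Loher \cite{AKL} reduced this to a power of the contrast. To our knowledge no value of this power is available, and no finite-size law has been proved for resonant lattices.

In this work we obtain explicit powers for real and complex admittances on the lattice. The first two results below hold for every distribution. They use a combinatorial inequality from Turturean's proof of the Aaronson--Ambainis conjecture \cite{Tur}. The third gives a smaller power for a special class of contacts.

\section{The model}

The bonds $j$ carry independent, identically distributed admittances $y_j$. In \cite{ZZC} a contact is built from a fixed capacitance $C$ and a branch of impedance
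\begin{equation}
(R_0+i\omega L_0)\,10^{\lambda x_j},\qquad 0\le x_j\le1, \label{model}
\end{equation}
where $x_j$ is the reduced inter-grain distance. We measure admittances in units of a possibly complex reference $y_0$, and assume only that
\begin{equation}
r_j=\frac{1-y_j}{1+y_j}\quad\text{satisfies}\quad |r_j|\le\rho<1 .\qquad\text{We put}\quad Q=\frac{1+\rho}{1-\rho}. \label{Q}
\end{equation}
Thus $y_j$ lies in the disc with diameter $[1/Q,Q]$. We shall use $1/(1-\rho^2)\le1/(1-\rho)\le Q$ and $\rho/(1-\rho^2)\le Q/4$.

For real conductances of contrast $\Lambda$ one has $Q=\sqrt\Lambda$. In the model (\ref{model}) a bond may be the capacitor, the branch, or both in series or in parallel, in any proportions. All these admittances lie in a sector of opening $\pi-\alpha$, where $\tan\alpha=R_0/\omega L_0$. Let $\Lambda$ be the ratio of their extreme moduli. Taking $y_0$ on the bisector, at the geometric mean of these moduli, gives $Q\le2\sqrt\Lambda/\sin(\alpha/2)$ for every distribution of $x_j$.

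We consider two geometries. The {\em periodic sample} is the torus $(\mathbb Z/N)^d$, with $n=N^d$. The {\em sample with electrodes} has sites $\{0,\dots,N\}\times\{0,\dots,N-1\}$, its first and last columns being the electrodes, and we put $n=N^2$. For fields on the bonds we write
\[
F\cdot F'=\frac1n\sum_jF_jF'_j,\qquad \|F\|^2=F\cdot\bar F .
\]
Let $e$ be the field equal to $1$ on the bonds along the first axis and to $0$ on the others. Let $P_0$ be the orthogonal projection on $e$. Let $P_1$ project on the gradients of potentials which are periodic or, in the second geometry, vanish on the electrodes. Put $P_2=1-P_0-P_1$. Kirchhoff's laws for the voltages $V$ and currents $I=yV$ read $P_2V=P_1I=0$. The impedance (per square when $d=2$) is $Z=e\cdot V/e\cdot I$.

As in \cite{EM}, we use the waves $a=(V+I)/2$ and $b=(V-I)/2$, normalized by $e\cdot a=1$. With $S=P_1-P_2$, and $r$ regarded as a diagonal matrix, the equations become
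\begin{equation}
a=e+Sb,\qquad b=ra,\qquad Z=\frac{1+\Gamma}{1-\Gamma},\qquad \Gamma=e\cdot b .
\end{equation}
The matrix $S$ is real symmetric and $\|S\|\le1$. Hence $G=(1-Sr)^{-1}$ has norm at most $1/(1-\rho)$, and $a=Ge$. Since $\|Sb\|^2=\|b\|^2-|\Gamma|^2$, we have the energy balance
\begin{equation}
1-|\Gamma|^2=\|a\|^2-\|b\|^2\ge(1-\rho^2)\|a\|^2 . \label{energy}
\end{equation}
In particular $1\le\|a\|^2\le Q$ and $|\Gamma|\le\rho$. For two configurations $r,r'$,
\begin{equation}
r'G'-rG=G^{T}(r'-r)G',\qquad G'-G=G'S(r'-r)G . \label{res}
\end{equation}
These identities hold for any symmetric $S$. Let $D$ be the set of bonds where $r$ and $r'$ differ. Then (\ref{res}) gives
\begin{equation}
\Gamma'-\Gamma=a\cdot(r'-r)a',\qquad \|a'1_D\|\le\Big(1+\frac{2\rho}{1-\rho}\Big)\|a1_D\|=Q\|a1_D\| . \label{stab}
\end{equation}
Below, $\E$ is the average over the disorder and $\Var f=\E|f-\E f|^2$. The sign $\lesssim$ hides a universal constant.

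\section{Results and discussions}

\head{Result 1.} {\em For the periodic sample in any dimension, and any distribution satisfying (\ref{Q}),}
\begin{equation}
\Var(\ln Z)\le2\,(96\,Q^5/n)^{2/3}. \label{R1}
\end{equation}
Samples are therefore stable for $N\gg Q^{5/d}$. For real conductances this reads $N\gg\Lambda^{5/4}$ in two dimensions and $N\gg\Lambda^{5/6}$ in three.

\head{Result 2.} {\em For any distribution satisfying (\ref{Q}) there is a non-random $Z_\infty$ such that the impedance $Z_N$ of the sample with electrodes obeys, for all $N\ge3$,}
\begin{equation}
\E\,|\ln Z_N-\ln Z_\infty|\lesssim Q^{14}\,\frac{(\ln N)^{5/2}}{N}. \label{R2}
\end{equation}
This covers both the fluctuations and the systematic drift with the size.

The third result concerns the contacts $y_j=(Q^{-1}+iB_j)/(1+iB_jQ^{-1})$ with $B_j$ real. Such a contact is a small resistance in series with a slightly leaky $LC$ circuit of susceptance proportional to $B_j$. Here $r_j=\rho\zeta_j$, where $\zeta_j=(1-iB_j)/(1+iB_j)$ is a pure phase. This phase is uniform when $B_j$ has the standard Lorentzian distribution.

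\head{Result 3.} {\em (a) For uniform phases, in both geometries, $\E\,\Gamma=0$ and
\begin{equation}
1-\frac{4dn}{Q}\le\E|\Gamma|^2\le\frac{Q^2}{16\,n}. \label{R3}
\end{equation}
(b) Let the phases have any fixed, strictly positive, real-analytic density. For periodic samples, $\Var\Gamma\to0$ if $n/Q^2\to\infty$, while $\Var\Gamma$ stays bounded away from zero if $n/Q\to0$.}

\head{A concentration inequality.} We use the antipodal inequality of Turturean \cite{Tur}, with unit weights. Let ${\cal A}\subset\{0,1\}^m$. Suppose each point $\sigma$ of the cube has numbers $\mu_j(\sigma)\ge0$ such that $\sum_{j:\sigma_j\ne\sigma'_j}\mu_j(\sigma)\ge1$ whenever exactly one of $\sigma,\sigma'$ is in $\cal A$. Then, for uniform $\sigma$,
\begin{equation}
\E\,\frac{1(\sigma\in{\cal A},\ \bar\sigma\notin{\cal A})}{\sum_j\mu_j(\sigma)\mu_j(\bar\sigma)}\le\sum_j{\rm Prob}(\sigma\in{\cal A},\ \sigma^j\notin{\cal A}). \label{anti}
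\end{equation}
Here $\bar\sigma$ has all bits reversed, and $\sigma^j$ has only bit $j$ reversed.

Let $f(r)$ be real and bounded, and let $\beta\in\{1,2\}$. Suppose there are weights $p_j(r),q_j(r)\ge0$ such that, for all $r,r'$,
\begin{equation}
|f(r)-f(r')|\le\sum_{j\in D}p_j(r),\qquad |f(r)-f(r')|^\beta\le\sum_{j\in D}q_j(r). \label{cert}
\end{equation}
Suppose also that $\sum_jp_j\le K$, $\E q_j\le\kappa$ and $\sum_j\E|f(r)-f(r^{(j)})|\le J$, where $r^{(j)}$ is $r$ with bond $j$ drawn again. We claim that a median $f_0$ satisfies
\begin{equation}
\E|f-f_0|^{\beta+2}\le4(\beta+1)(\beta+2)\,K\kappa J . \label{conc}
\end{equation}
For $\beta=1$ and fair binary variables this is essentially the third-moment inequality of \cite{Tur}, and we follow its integration over levels. The case $\beta=2$ is what will give the rate $1/N$.

Take independent configurations $r,r'$. Let $\sigma$ choose $r_j$ or $r'_j$ on each bond, so that $f$ becomes a function on a cube. Apply (\ref{anti}) to ${\cal A}=\{f>t\}$, with $\mu=p/(f-t)$ on $\cal A$ and $\mu=q/(t-f)^\beta$ outside. This is allowed for all but finitely many $t$. Integrate over $t$ and average over $r,r'$. The configurations $\sigma$ and $\bar\sigma$ are then independent, and $\sigma^j$ is $\sigma$ with bond $j$ drawn again. We get
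\[
\E\,\frac{(f(r)-f(r'))_+^{\beta+2}}{s}\le(\beta+1)(\beta+2)\frac J2,\qquad s=\sum_jp_j(r)q_j(r').
\]
For fixed $r$ the mean of $s$ is at most $K\kappa$. By Cauchy--Schwarz, the mean of $1(f(r')\le f_0)/s$ is then at least $1/(4K\kappa)$. Hence $\E(f-f_0)_+^{\beta+2}\le2(\beta+1)(\beta+2)K\kappa J$. Adding the same bound for $-f$ gives (\ref{conc}).

\head{Proof of Result 1.} Let $f$ be the real or imaginary part of $\ln Z$. Put $\gamma=1-|\Gamma|^2$ and $w_j=|a_j|^2/(n\gamma)$, and write $w(D)=\sum_{j\in D}w_j$. By (\ref{energy}), $\sum_jw_j\le1/(1-\rho^2)$.

Since $|d\ln Z|\le2|d\Gamma|/(1-|\Gamma|^2)$, the difference $|f-f'|$ is at most the hyperbolic distance $H$ between $\Gamma$ and $\Gamma'$. It satisfies $\sinh(H/2)=|\Gamma-\Gamma'|/\sqrt{\gamma\gamma'}$. With $\tau=2\rho Q\,w(D)$, Eq.~(\ref{stab}) gives
\begin{equation}
H\le4\rho\sqrt{w(D)w'(D)}\le\sqrt{2\tau},\qquad |\Gamma-\Gamma'|\le\gamma\tau . \label{hyp}
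\end{equation}
If $\tau\ge1/4$, the first bound gives $H\le4\tau$. If $\tau<1/4$, the second shows that $1-|z|^2\ge\gamma/2$ on the segment $[\Gamma,\Gamma']$, and again $H\le4\tau$.

So (\ref{cert}) holds with $\beta=1$, $p_j=q_j=8\rho Qw_j$ and $K=2Q^2$. Translation invariance gives $\kappa=K/n$. The first bound in (\ref{hyp}) with $D=\{j\}$ allows $J=4\rho\sum_j\E w_j\le Q$. Thus $\E|f-f_0|^3\le96Q^5/n$, which implies (\ref{R1}).

\head{Fourth moment of the local field.} Take the periodic sample with $d=2$, and put $\nn F_p^p=n^{-1}\sum_j\E|F_j|^p$. Let $g$ be a non-random plane wave of wave vector $k$ and let $h=Gg$. We show that
\begin{equation}
\nn h_4\lesssim Q^5\ln N\;\|\E h\| . \label{four}
\end{equation}
The idea is to switch on the long-range part of $S$ one scale at a time.

{\em Screening.} Let $S_\ell=-\nabla^2S\,(\ell^{-2}-\nabla^2)^{-1}$, where $\nabla^2$ is the lattice Laplacian and $\ell$ runs over the powers of $2$ in $[1,N]$. Write $S_+=S_{2\ell}$, except at the last scale, where $S_+=S$. These are symmetric contractions. Let $G_\ell,G_+$ be the corresponding matrices $G$.

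The symbol of $-\nabla^2S$ is $2\delta\delta^*-|\delta|^2$, with $\delta_i=e^{ik_i}-1$. The kernel of $S_\ell$ therefore consists of periodized second differences of the screened Green function of $\mathbb Z^2$. We use the standard bounds $\ln(2+\ell/(1+|x|))\,e^{-c|x|/\ell}$ for this function and $(1+|x|)^{-2}e^{-c|x|/\ell}$ for its second differences, up to constants.

Fix a bond $j_0$ and the weight $W_j=\exp(-c_0\,{\rm dist}(j,j_0)/Q\ell)$, with $c_0$ a small universal constant. Let $|\cdot|_p$ be the unnormalized $\ell^p$ norm, so that $|W|_2\lesssim Q\ell$. Summing the kernel over rows and columns gives
\[
\|W^{\pm1}S_\ell W^{\mp1}-S_\ell\|\lesssim\frac{c_0}{Q\ell}\sum_x\frac{e^{-c|x|/2\ell}}{1+|x|}\lesssim\frac{c_0}Q .
\]
Since $1-\rho\ge1/Q$, the Neumann series yields
\begin{equation}
\|W^{\pm1}G_\ell W^{\mp1}\|\lesssim Q . \label{CT}
\end{equation}
This is the Combes--Thomas argument \cite{CT}. The same bound holds for $G_+$; at the last scale it is immediate because $W$ is bounded below. It follows that $|G_\ell F|_\infty\lesssim Q^2\ell|F|_\infty$. Interpolating with the $\ell^2$ bound,
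\begin{equation}
|G_\ell F|_4,\ |G_+F|_4\lesssim Q^{3/2}\ell^{1/2}|F|_4 . \label{l4}
\end{equation}
The row $\nu$ of $S_+-S_\ell$ at $j_0$ satisfies
\begin{equation}
|W^{-1}\nu|_2\lesssim1/\ell . \label{row}
\end{equation}
This follows from $S_{2\ell}-S_\ell=3S_\ell(1-4\ell^2\nabla^2)^{-1}$ and the bound on the Green function. At the last scale it follows from Parseval's formula and $S-S_\ell=S(1-\ell^2\nabla^2)^{-1}$.

{\em Screened fields.} Consider the random fields $F$ such that translating the configuration translates $e^{-ik\cdot x}F$. They form a Hilbert space with norm $\nn\cdot_2$, which contains $h$. On this space $\E$ is the orthogonal projection on the non-random plane waves, and it commutes with $S$ and $S_\ell$. With $h_0=\E h$ we have $h=h_0+S(1-\E)rh$. In particular $h=0$ if $h_0=0$, so we may take $\|h_0\|=1$. Define $h_\ell$ by
\[
h_\ell=h_0+S_\ell(1-\E)\,rh_\ell .
\]
Orthogonality gives $(1-\rho^2)\nn{h_\ell}_2^2+\|\E\, rh_\ell\|^2\le1$. Thus $h_\ell=G_\ell g_\ell$, where $g_\ell=h_0-S_\ell\E\,rh_\ell$ is a non-random plane wave of norm at most $2$. Therefore
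\begin{equation}
\E|h_{\ell,j}|^2\le Q,\qquad |Wh_\ell|_2\lesssim Q^2\ell\quad\text{for every configuration}. \label{hl}
\end{equation}
Let $h_+$ be the field at the next scale, equal to $h$ at the last one. The increment $\eta=h_+-h_\ell$ solves
\[
\eta=S_+(1-\E)\,r\eta+F,\qquad F=(S_+-S_\ell)(1-\E)\,rh_\ell .
\]
Hence $\nn\eta_2\le Q\nn F_2$ and $\eta=G_+(F-S_+\E\,r\eta)$. As $S_+\E\,r\eta$ is a plane wave of norm at most $\nn\eta_2$, Eq.~(\ref{l4}) gives
\begin{equation}
\nn\eta_4\lesssim Q^{5/2}\ell^{1/2}\nn F_4 . \label{eta}
\end{equation}

{\em Size of $F$.} We have $F_{j_0}=f-\E f$, with $f(r)=\sum_j\nu_j(rG_\ell g_\ell)_j$. Put $u=G_\ell\nu$. By (\ref{CT}) and (\ref{row}), $|W^{-1}u|_2\lesssim Q/\ell$ for every configuration. By (\ref{res}),
\[
f'-f=\sum_{j\in D}u_j(r'_j-r_j)h'_{\ell,j}=\sum_{j\in D}u'_j(r'_j-r_j)h_{\ell,j},
\]
and also $|Wh'_\ell1_D|_2\lesssim Q|Wh_\ell1_D|_2$. The two expressions for $f'-f$ give respectively
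\begin{align*}
|f'-f|&\lesssim Q\,|W^{-1}u1_D|_2|Wh_\ell1_D|_2\le\sum_{j\in D}\Big(Q^2\ell^2\frac{|u_j|^2}{W_j^2}+\frac{W_j^2|h_{\ell,j}|^2}{\ell^2}\Big),\\
|f'-f|^2&\lesssim Q^2\ell^{-2}\sum_{j\in D}|h_{\ell,j}|^2 .
\end{align*}
This is (\ref{cert}) with $\beta=2$. By (\ref{hl}) we can take $K\lesssim Q^4$, $\kappa\lesssim Q^3/\ell^2$ and
\[
J=2\,(\E|W^{-1}u|_2^2)^{1/2}(\E|Wh_\ell|_2^2)^{1/2}\lesssim Q^{5/2}.
\]
Applying (\ref{conc}) to the real and imaginary parts of $f$, we find $\nn F_4^4\lesssim Q^{19/2}/\ell^2$. The powers of $\ell$ cancel in (\ref{eta}), leaving $\nn\eta_4\lesssim Q^5$ at every scale. Also $\nn{h_1}_4\lesssim Q^{3/2}$ by (\ref{l4}). Summing over the scales proves (\ref{four}).

\head{Proof of Result 2.} Put $\theta=Q^{11}(\ln N)^{5/2}/N$. We begin with the periodic sample. For a plane wave with $\|g\|=1$ we have $\|\E Gg\|\le Q$, while $\|\E a\|\le Q^{1/2}$. The Efron--Stein inequality $\Var f\le\frac12\sum_j\E|f(r)-f(r^{(j)})|^2$, with (\ref{res}) and (\ref{four}), bounds every Fourier coefficient of $b$:
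\begin{equation}
\Var(g\cdot b)\le\frac2n\nn{Gg}_4^2\,\nn a_4^2\lesssim\frac{Q^{23}(\ln N)^4}{N^2}=\frac{Q\theta^2}{\ln N}. \label{four2}
\end{equation}
The coefficients with $k\ne0$ have zero mean by translation invariance. So does the transverse coefficient $b_\perp$ at $k=0$, by reflection. The remaining coefficient is $\Gamma$, whose mean we call $m_N$.

Introduce a potential $\phi$ on the sites and a stream function $\psi$ on the faces, both with zero spatial mean, through
\[
V=(1+\Gamma)e+\nabla\phi,\qquad I=(1-\Gamma)e-2b_\perp e_\perp+\nabla^\perp\psi .
\]
Here $e_\perp$ is the transverse unit field. Since $\sum_{k\ne0}|\delta(k)|^{-2}\lesssim N^2\ln N$, Eq.~(\ref{four2}) gives
\begin{equation}
\E(|\phi|^2+|\psi|^2)\lesssim Q\theta^2N^2\quad\text{at every point}. \label{phi}
\end{equation}

Now let $\Gamma^*$ belong to a sample with electrodes whose side is any multiple of $N$. We show that
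\begin{equation}
\E|\Gamma^*-m_N|\lesssim Q^2\theta . \label{box}
\end{equation}
We may assume $\theta\le1$. Tile the sample by $N\times N$ blocks, each site keeping the bonds to its right and above it. Give independent auxiliary values to the bonds missing on the outer boundary. Close each block into a torus, and let $a,b,\phi,\psi$ be the resulting fields, block by block.

Take a cutoff $0\le\chi\le1$ with slope at most $1/\theta N$. It vanishes within distance $2$ of the block edges and equals $1$ beyond distance $2+\theta N$. Define
\[
\tilde V=(1+m_N)e+\nabla(\chi\phi),\qquad \tilde I=(1-m_N)e+\nabla^\perp(\chi\psi).
\]
These fields satisfy Kirchhoff's laws in the sample with electrodes. Their waves thus obey $\tilde a=e+S\tilde b$ and $e\cdot\tilde b=m_N$.

Each of $\tilde a-a$ and $\tilde b-b$ is a sum of two parts. The first is constant in each block, and has mean square norm $\lesssim Q\theta^2$ by (\ref{four2}). The second comes from $\nabla((1-\chi)\phi)$ and $\nabla^\perp((1-\chi)\psi)$. It is supported on a non-random layer containing a fraction $\lesssim\theta$ of the bonds. By (\ref{energy}), (\ref{phi}) and translation invariance on each torus, its mean square on each bond is $\lesssim Q$.

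The defect in Ohm's law, $\varepsilon=\tilde b-r\tilde a=(\tilde b-b)-r(\tilde a-a)$, splits in the same way. Since also $\E|a_j|^2\le Q$,
\[
\E\|\varepsilon\|^2,\quad \E\|\tilde a-a\|^2,\quad \E|a\cdot\varepsilon|\ \lesssim\ Q\theta .
\]
The true solution $a^*,b^*$ satisfies $a^*-\tilde a=-GS\varepsilon$. As $S$ is symmetric,
\[
m_N-\Gamma^*=a^*\cdot\tilde b-\tilde a\cdot b^*=a^*\cdot\varepsilon .
\]
Hence $|m_N-\Gamma^*|\le|a\cdot\varepsilon|+\|\tilde a-a\|\|\varepsilon\|+Q\|\varepsilon\|^2$, which proves (\ref{box}).

Apply (\ref{box}) to a sample of side $NN'$, tiled in both ways. It shows that $m_N$ is a Cauchy sequence, whose limit $\Gamma_\infty$ satisfies $|m_N-\Gamma_\infty|\lesssim Q^2\theta$. A single block then gives $\E|\Gamma^*-\Gamma_\infty|\lesssim Q^2\theta$ for side $N$. Finally $|d\ln Z/d\Gamma|\le2Q$ on the disc $|\Gamma|\le\rho$, and (\ref{R2}) follows.

\head{Characteristic frequencies.} As in \cite{ZZC}, let $\omega_r(N)$ and $\omega_i(N)$ maximize the real and imaginary parts of $Z_N$, now in physical units, for the model (\ref{model}). We work on a closed interval of positive frequencies. Suppose that $\Rea Z_\infty$ has a unique maximum $\omega_r$ there, at an interior point, with nonzero second derivative. Then
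\begin{equation}
\E|\omega_r(N)-\omega_r|=O\big((\ln N)^{5/2}/N\big), \label{freq}
\end{equation}
and likewise for $\omega_i$.

Indeed, each frequency has a complex neighbourhood on which (\ref{Q}) holds with fixed $y_0$ and $Q$. There the $Z_N$ are analytic and uniformly bounded, and so is $Z_\infty=\lim\E Z_N$. Let $X$ be the $C^1$ norm of $Z_N-Z_\infty$ on the interval. Cauchy's formula and (\ref{R2}) give $\E X=O((\ln N)^{5/2}/N)$. When $X$ is below a fixed threshold, $\omega_r(N)$ lies in a neighbourhood of $\omega_r$ where $|\partial_\omega\Rea Z_\infty|\ge c|\omega-\omega_r|$. Since $\partial_\omega\Rea Z_N$ vanishes at $\omega_r(N)$, we get $|\omega_r(N)-\omega_r|\le X/c$. Above the threshold such a bound is trivial. This proves (\ref{freq}).

\head{Proof of Result 3(a).} Let $T$ be any contraction, $\|u\|\le1$, and $b=r(1-Tr)^{-1}u$ with $r=\rho\zeta$ and uniform phases. We claim that for every non-random field $g$,
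\begin{equation}
\E|g\cdot b|^2\le\frac{\max_j|g_j|^2}{n}\,\frac{\rho^2}{(1-\rho^2)^2}. \label{flat}
\end{equation}
Expand $b=\sum_{t\ge1}\rho^tb^{(t)}$, where $b^{(t)}=\zeta(T\zeta)^{t-1}u$ has norm at most $1$. Each $b^{(t)}_j$ is a homogeneous polynomial of degree $t$ in the phases, divisible by $\zeta_j$. A given monomial therefore occurs in $b^{(t)}_j$ for at most $t$ bonds $j$. Distinct monomials are orthonormal. Cauchy--Schwarz, applied to the coefficient of each monomial, gives
\[
\E|g\cdot b^{(t)}|^2\le\frac tn\max_j|g_j|^2\ \E\|b^{(t)}\|^2 .
\]
Summing over $t$ with the weights $\rho^{2t}$ gives (\ref{flat}).

Taking $T=S$ and $g=u=e$ proves the upper bound in (\ref{R3}). The expansion also shows that $\E\,\Gamma=0$, the mechanism familiar from Lloyd's model \cite{Lloyd}. The bookkeeping by monomials is related to the compressed-oracle argument of Tang and Wright \cite{TW}.

For the lower bound, fix all bonds except $j$, and treat $b_j$ and the incident amplitude $A=e\cdot a$ as free inputs. Then $a_j=c_1A+c_2b_j$. The energy balance gives $|a_j|^2\le n|A|^2+|b_j|^2$ for all inputs, so $|c_1|^2/n+|c_2|^2\le1$. In the actual network $a_j=c_1/(1-c_2\rho\zeta_j)$. Its mean square over $\zeta_j$ is $|c_1|^2/(1-\rho^2|c_2|^2)\le n$. There are at most $dn$ bonds, so
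\begin{equation}
\E(1-|\Gamma|^2)=(1-\rho^2)\,\E\|a\|^2\le4dn/Q . \label{low}
\end{equation}

In this example $Z_\infty=1$, and a $200\times200$ sample has a root mean square $|\Gamma|$ of at most $Q/800$. The example also shows that the power of $N$ in (\ref{R2}) is optimal. Averaging over a common rotation of the phases gives $\E|\Gamma|\ge\rho\,\E|e\cdot b^{(1)}|$. The right side is of order $\rho/N$, since $e\cdot b^{(1)}$ is the mean of $N^2$ independent phases.

\head{Proof of Result 3(b).} Constants may now depend on $d$ and on the density. Multiply the $k$th Fourier coefficient of the density by $\rho_0^{-|k|}$. For a fixed $\rho_0<1$ close enough to $1$, the result is still a positive density. Draw independent $z_j$ from it on the circle $|z|=\rho_0$. Comparing moments shows that we can write
\[
\zeta_j=\frac{z_j+\xi_j}{1+\bar z_j\xi_j},
\]
with independent uniform phases $\xi_j$. Put $v=\rho z$. This is a network whose losses do not vanish as $Q\to\infty$.

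By analyticity in $\xi$ we have $\E\,\Gamma=\E\,\Gamma(v)$, which has modulus at most $\rho_0$. Also (\ref{low}) holds with an extra factor, the maximum of the density relative to the uniform one. Hence $\Var\Gamma\ge1-\rho_0^2-O(n/Q)$, which is the second assertion.

For the first, fix $v$ and introduce
\[
\hat a=\frac{a-\bar vb}{\sqrt{1-|v|^2}},\qquad \hat b=\frac{b-va}{\sqrt{1-|v|^2}},\qquad \hat r=\frac{r-v}{1-\bar vr}.
\]
This change preserves $|a_j|^2-|b_j|^2$. By the energy balance, Kirchhoff's laws define a contraction $(A,\hat b)\mapsto\hat a=Au+T\hat b$, where $u=\sqrt{1-|v|^2}\,a(v)$. Ohm's law is $\hat b=\hat r\hat a$. With (\ref{stab}) we obtain
\[
\Gamma-\Gamma(v)=u\cdot\hat b,\qquad \hat b=\hat r(1-T\hat r)^{-1}u .
\]
Each $\hat r_j$ is analytic in $\xi_j$ and vanishes at $\xi_j=0$. Its modulus is at most $\hat\rho$, where $1-\hat\rho^2=(1-\rho^2)(1-\rho_0)/(1+\rho_0)$. By Littlewood's subordination theorem \cite{Duren} in each variable, (\ref{flat}) holds for $\hat b$ with $\hat\rho$ in place of $\rho$.

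We also need a bound independent of $Q$:
\begin{equation}
\E_\xi|g\cdot\hat b|^{1/2}\le4\|g\|^{1/2}. \label{weak}
\end{equation}
The map $U(A,F)=(0,\hat r(Au+TF))$ has norm less than $1$, and $(1-U)^{-1}(1,0)=(1,\hat b)$. For any vector $Y$, the analytic function $\Phi=\langle Y,(1-U)^{-1}Y\rangle$ has positive real part and equals $\|Y\|^2$ at $\xi=0$. Hence $\E_\xi|\Phi|^{1/2}\le\sqrt2\,\E_\xi\Rea\Phi^{1/2}=\sqrt2\|Y\|$. Polarization with the four vectors $Y=(i^m,\bar g/\|g\|)$ gives (\ref{weak}).

Finally we use Meyers' argument, as in \cite{BSW}. By the Calder\'on--Zygmund theorem, $S$ is bounded on $\ell^4$ uniformly in $N$. By interpolation, its norm on $\ell^p$ is at most $\rho_0^{-1/2}$ for some $p>2$. The Neumann series for $a(v)$ then gives $n^{-1}\sum_j|u_j|^p=O(1)$.

Split $u$ according to whether $|u_j|\le M$ or not. Use (\ref{flat}) on the first part and (\ref{weak}) on the second. We get
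\[
\E|\Gamma-\Gamma(v)|^{1/2}=O\big((M^2Q^2/n)^{1/4}+M^{(2-p)/4}\big).
\]
With $M^p=n/Q^2$ this tends to zero. Since $|\Gamma-\Gamma(v)|\le2$, and $\Var\Gamma(v)\to0$ by Result 1, the proof is complete.

\section{Conclusion}

For every inter-grain distribution, the impedance of a random $RLC$ square network converges at the rate $1/N$, up to logarithms. The same holds for its non-degenerate characteristic frequencies. The size needed for a given accuracy of the impedance is bounded by an explicit power of $Q$, whatever the shape of the distribution. No fixed size suffices for all materials, since the contacts of Result 3 need $n$ at least of order $Q$.

We do not expect the exponents $5$ and $14$ to be optimal. For the large contrast used in \cite{ZZC}, they give sizes far above those at which stability was observed. For real conductances at fixed contrast, the known variance bounds are free of our logarithms, and \cite{AKL} treats more general media. For Lorentzian contacts the threshold lies between $n\sim Q$ and $n\sim Q^2$, and its exact position remains open.

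\end{document}
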